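# Colonel Blotto Games with Strongly Asymmetric Budgets: Exact Equilibria from Capped All-pay Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the continuous two-player Colonel Blotto game with unequal budgets and heterogeneous battlefields. The known exact equilibria for three or more battlefields use General Lotto marginals, which become infeasible once the budgets are too far apart. We construct exact equilibria beyond this barrier. First, we replace the all-pay auction on each battlefield by one in which the weaker player's bid is capped by her budget. Then we solve the resulting two-dimensional system of budget equations by a winding-number argument, and we couple the marginals so that both budgets hold almost surely. For common values, this gives optimal strategies and a closed-form value at *every* budget ratio, provided the values are *gap-free*. This condition holds, for instance, if the largest of the $n$ values is at most $n-1$ times the smallest, and it is necessary for our formula to hold throughout its range. For arbitrary common values, we solve the game at all integer budget ratios and at all ratios outside explicit intervals. Finally, under a stronger condition, we obtain exact equilibria at every budget ratio for player-specific values.

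## 1 Introduction

In the *Colonel Blotto game* [Borel 1921], two players divide their budgets among $n$ battlefields without seeing each other's choice. Each battlefield goes to the player who spent more on it, and each player collects the values of the battlefields she wins. We normalize the budget of the weaker Player A to $1$ and write $r\ge1$ for the budget of Player B.

The game is a standard model of electoral campaigns, security and advertising [Myerson 1993; Paarporn and Marden 2026]. In these applications, targets differ in value, and one side is often much richer than the other. Each feature is well understood alone, but their combination is a long-standing open problem.

The usual method starts from the *General Lotto game*, where budgets hold only in expectation, and couples its equilibrium marginals into feasible strategies. For common values $w_1\ge\dots\ge w_n$, Perchet et al. [2024] show that this is possible exactly when

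$$r\le \frac{w_1+\dots+w_n}{2w_1}.\tag{1}$$

They leave open the games that violate (1), which can happen for two reasons.

*First*, the budgets may be far apart. Condition (1) always fails when $r>n/2$, although the game is non-trivial up to $r=n$.

*Second*, the values may be spread out. For $w_i=(2/3)^i$, it fails whenever $r\ge3/2$, however large $n$ is.

In this work, we solve a large class of games of both kinds. Our starting point is the method of Vu and Loiseau [2021] for Blotto games with favoritism. They place a modified all-pay auction on each battlefield, scale the two bidders' valuations by two parameters, and find these parameters with a winding number. We apply this method to a different modification: *Player A can never bid more than $1$*, so Player B can secure any battlefield at price $1$. We make four contributions.

1. We obtain optimal univariate distributions from capped all-pay auctions and give a criterion for coupling them into an exact equilibrium (Theorem 3 and Proposition 6).

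2. For common values, we show that Player A's equilibrium payoff is the unique solution $\lambda$ of
$$\sum_{i:\,w_i\le\lambda}\frac{w_i}{2\lambda}+\sum_{i:\,w_i>\lambda}\Big(1-\frac{\lambda}{2w_i}\Big)=r,\tag{2}$$
unless $r$ lies in one of at most $n$ explicit intervals, which we call *windows*. We also solve every game with an integer $r$ (Theorem 7).

3. For $n-1<r<n$, we reduce every game to a finite one (Theorem 9). Together with the previous result, this solves the game **at every budget ratio** whenever
$$\sum_{i\le m<j}\frac{w_j}{w_i}\ge1\qquad\text{for all }1\le m<n.\tag{3}$$
Condition (3) is also necessary for (2) to give the value on all of $[1,n-1]$ (Corollary 10).

4. For player-specific values that satisfy a stronger form of (3), we construct exact equilibria at every budget ratio (Theorem 8 and Corollary 10).

We do not solve every instance. For common values, we leave open the non-integer ratios $r<n-1$ in the window around an index $m$ at which (3) fails.

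**Related Work.** Exact solutions are known for two battlefields [Gross and Wagner 1950; Macdonell and Mastronardi 2015] and for equal budgets with common values [Gross 1950; Laslier 2002; Thomas 2018]. Roberson [2006] solves the game with identical battlefields at every budget ratio. His solution has three regimes, and Corollary 10 extends all three to heterogeneous values. An atom of the stronger player at her opponent's budget, and randomization over pairs of battlefields when $r>n-1$, both appear in his work.

For unequal budgets and heterogeneous values, Schwartz et al. [2014] and Kovenock and Roberson [2021] couple General Lotto marginals in special cases. Perchet et al. [2024] determine when this can be done, using the joint mixability theorem of Wang and Wang [2016]. Bichler and Ghosh [2026] give an exact linear-time sampler in that regime. Outside it, we know only of approximate results for $n\ge3$ heterogeneous battlefields and $1<r<n$. These include the asymptotic strategies of Vu et al. [2020] and the fully polynomial-time approximation scheme of Bichler and Ghosh [2026] for common values.

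All-pay auctions with caps are studied by Che and Gale [1998], Szech [2015] and Hart [2016]. Hart also solves Lotto games with caps on a single contest. We claim no novelty for the auction equilibrium in Section 3.

**Notation.** We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. The point mass at $x$ is $\delta_x$, and $U[0,c]$ is the uniform distribution on $[0,c]$. For $x>0$, we set
$$\psi(x)=\tfrac12\min\{x,1/x\},\qquad \varphi(x)=\min\{x,1\}-\psi(x).$$
The function $\varphi$ is continuous and strictly increasing, with range $(0,1)$. Equation (2) reads $\sum_i\varphi(w_i/\lambda)=r$. For $0<r<n$, it therefore has a unique solution $\lambda(\boldsymbol w,r)$, which is continuous in $r$.

**Outline of the Paper.** Section 2 defines the games, and Section 3 treats the capped auction. Section 4 constructs the marginals, and Section 5 turns them into equilibria. Section 6 gives examples, and Section 7 concludes. The proofs are in the appendices.

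## 2 Games Formulations

### 2.1 The Colonel Blotto Game

There are $n\ge2$ battlefields. Battlefield $i$ is worth $w_i^A>0$ to Player A and $w_i^B>0$ to Player B. The players choose $\boldsymbol a,\boldsymbol b\in\mathbb R^n_{\ge0}$ with $\sum_ia_i\le1$ and $\sum_ib_i\le r$, and receive
$$\Pi^A=\sum_iw_i^A\,\mathbb 1\{a_i>b_i\},\qquad \Pi^B=\sum_iw_i^B\,\mathbb 1\{a_i\le b_i\}.$$
Ties go to the stronger player, as in Roberson [2006]. Section 5.5 treats other rules and shows that an equilibrium may then fail to exist.

If $r\ge n$, Player B wins everything by allocating $1$ to each battlefield, so we assume $1\le r<n$. The values are *common* if $\boldsymbol w^A=\boldsymbol w^B=\boldsymbol w$. The game is then constant-sum, and its *value* $V$ is Player A's equilibrium payoff.

Following Vu and Loiseau [2021], we call distributions $(F_i^A,F_i^B)_{i\in[n]}$ on $\mathbb R_{\ge0}$ *optimal univariate distributions* (OUDs) if two conditions hold:

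- each player's means sum to at most her budget;
- against the opponent's distributions, no pure strategy earns more than the player's own distributions.

Expected payoffs depend only on marginals. Hence two mixed strategies whose marginals are OUDs form an equilibrium.

**Definition (Gap-free values).** For $\boldsymbol w\in\mathbb R^n_{>0}$, let
$$\Gamma(\boldsymbol w)=\min_{\emptyset\ne I\subsetneq[n]}\ \sum_{i\in I}\sum_{j\notin I}\frac{w_j}{w_i}.$$
We call $\boldsymbol w$ *gap-free* if $\Gamma(\boldsymbol w)\ge1$.

When $w_1\ge\dots\ge w_n$, we write
$$H_m=\sum_{i\le m}\frac1{w_i},\qquad T_m=\sum_{j>m}w_j\qquad(0\le m\le n).$$
Among the sets $I$ of size $m$, the set $[m]$ minimizes both $\sum_{i\in I}1/w_i$ and $\sum_{j\notin I}w_j$. Thus $\Gamma(\boldsymbol w)=\min_{1\le m<n}H_mT_m$, and being gap-free is condition (3). Each of the following conditions implies it.

- $w_1/w_n\le n-1$. Indeed, $H_mT_m\ge m(n-m)w_n/w_1$.
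- $n\ge3$ and $w_{i+1}/w_i\ge q=(\sqrt5-1)/2$ for all $i$. Indeed, $H_mT_m\ge q+q^2=1$.

We use $\Gamma$ through the following inequality.

**Lemma 1.** *If $t>0$ and $\min_itw_i\le1\le\max_itw_i$, then $\sum_i\psi(tw_i)\ge\sqrt{\Gamma(\boldsymbol w)}$.*

### 2.2 All-pay Auctions with a Cap

In the *capped auction* with valuations $u,v>0$, Player A bids $a\in[0,1]$ and Player B bids $b\ge0$. Their payoffs are $u\mathbb 1\{a>b\}-a$ and $v\mathbb 1\{a\le b\}-b$.

## 3 Equilibria of All-pay Auctions with a Cap

We call $\theta\in[0,1]$ *admissible for* $v$ if $\theta=0$ when $v<1$ and $\theta=1$ when $v>1$. When $v=1$, every $\theta\in[0,1]$ is admissible. Let $c=\min\{u,v,1\}$ and define
$$F^A=\Big(1-\frac cv\Big)\delta_0+\frac cv\,U[0,c],\qquad
F^B=\frac cu\,U[0,c]+\Big(1-\frac cu\Big)\big[(1-\theta)\delta_0+\theta\delta_1\big].\tag{4}$$
The means of these distributions are
$$\mu^A=\frac{c^2}{2v},\qquad \mu^B=\frac{c^2}{2u}+\theta\Big(1-\frac cu\Big).\tag{5}$$

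**Proposition 2.** *Let $\theta$ be admissible for $v$, and let $z$ be the mass of $F^B$ at $0$.*

*(i) If $F^B$ has an atom at $0$, then $c=v<u$. If it has an atom at $1$, then $c=1<u$. In particular, both distributions are supported in $[0,c]$.*

*(ii) The pair $(F^A,F^B)$ is an equilibrium of the capped auction, with payoffs $uz$ and $v-c$.*

Intuitively, the cap matters only if both valuations reach $1$. Player B then moves to the bid $1$ all the mass that she would have placed above it, since this bid already wins for sure.

## 4 Optimal Univariate Distributions of the Colonel Blotto Game

Given $\kappa^A,\kappa^B>0$, we place on battlefield $i$ the capped auction with valuations
$$u_i=\kappa^Aw_i^A,\qquad v_i=\kappa^Bw_i^B,$$
and a parameter $\theta_i$ admissible for $v_i$. We index the quantities of Section 3 by $i$. A *solution* is a choice of $(\kappa^A,\kappa^B,\boldsymbol\theta)$ such that
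$$g^A:=\sum_i\mu_i^A-1=0,\qquad g^B:=\sum_i\mu_i^B-r=0.\tag{6}$$

**Theorem 3.** *Let $1\le r<n$.*

*(i) If $\Gamma(\boldsymbol w^B)>1$, then System (6) has a solution, for every $\boldsymbol w^A$.*

*(ii) For any solution, the distributions $(F_i^A,F_i^B)_{i\in[n]}$ are OUDs, with payoffs*
$$\Pi^A=\frac{1+\sum_iu_iz_i}{\kappa^A},\qquad \Pi^B=\frac{r+\sum_i(v_i-c_i)}{\kappa^B}.$$

Without the cap, the means are homogeneous in $(\kappa^A,\kappa^B)$, and the system reduces to one equation in their ratio [Kovenock and Roberson 2021]. The cap destroys this homogeneity, as pre-allocations do in Vu and Loiseau [2021]. Like them, we rely on the following classical fact.

**Lemma 4** [Chinn and Steenrod 1966]**.** *Let $G$ be a continuous map from a closed rectangle $D$ to $\mathbb R^2$, with no zero on $\partial D$. If $G(\partial D)$ has a non-zero winding number around the origin, then $G$ has a zero in $D$.*

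The cap raises two new difficulties. First, $g^B$ jumps when some $v_i$ crosses $1$. We remove the jump by pausing $\kappa^B$ while $\theta_i$ moves from $0$ to $1$. Second, Player A's spending stays bounded as $\kappa^A\to\infty$, so the boundary curve need not go around the origin. The condition $\Gamma(\boldsymbol w^B)>1$ ensures that it does.

## 5 Equilibria Results for the Colonel Blotto Game

### 5.1 From Univariate Distributions to Mixed Strategies

We use the following consequence of the joint mixability theorem of Wang and Wang [2016].

**Lemma 5** [Perchet et al. 2024, Section 2.3 of the arXiv version]**.** *Let $p_i\in[0,1]$, $\ell_i>0$ and $M=\frac12\sum_ip_i\ell_i$. If $\max_i\ell_i\le M$, then there are random variables $Z_i\sim(1-p_i)\delta_0+p_iU[0,\ell_i]$ such that $\sum_iZ_i=M$ almost surely.*

For General Lotto marginals, the length condition of this lemma is what leads to (1). With the cap, Player A satisfies it automatically. Player B's marginals may have atoms at $1$, which the lemma does not allow. We therefore apply it to her *shortfalls* $c_i-b_i$, whose atoms are at $0$.

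**Proposition 6.** *The OUDs given by a solution of (6) are the marginals of an equilibrium in each of the following cases:*

*(a) no $F_i^B$ has an atom at $1$;*

*(b) no $F_i^B$ has an atom at $0$, and $\sum_ic_i^2/(2u_i)\ge1$.*

### 5.2 Exact Equilibria with Common Values

Let the values be common and sorted in decreasing order. For $m\in[n]$, the $m$-th *window* is
$$J_m=\{r:\ (r-m)^2+H_mT_m<1\}.$$
It is contained in $(m-1,m+1)$. For $m<n$, it is empty exactly when (3) holds at $m$. Since $T_n=0$, the last window covers $n-1<r<n$.

**Theorem 7.** *Let $1\le r<n$ and $\lambda=\lambda(\boldsymbol w,r)$. Let $m$ be the number of values larger than $\lambda$, and let $\Psi=\sqrt{(r-m)^2+H_mT_m}$.*

*(i) If $r$ lies in no window, then*
$$V=\lambda=\begin{cases}T_0/(2r)&\text{if }m=0,\\[2pt] \big(\Psi-(r-m)\big)/H_m&\text{if }m\ge1,\end{cases}$$
*and the game has an equilibrium with the following marginals.*

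| Battlefield | Player A | Player B |
|---|---|---|
| $w_i\le\lambda$ | $\big(1-\frac1\Psi\big)\delta_0+\frac1\Psi U[0,\frac{w_i}\lambda]$ | $U[0,\frac{w_i}\lambda]$ |
| $w_i>\lambda$ | $\big(1-\frac{\lambda}{\Psi w_i}\big)\delta_0+\frac{\lambda}{\Psi w_i}U[0,1]$ | $\frac\lambda{w_i}U[0,1]+\big(1-\frac\lambda{w_i}\big)\delta_1$ |

*(ii) If $r$ is an integer and lies in a window, then the game has an equilibrium and $V=T_r<\lambda$. It is optimal for Player B to allocate $1$ to each of the $r$ most valuable battlefields.*

The case $m=0$ is the previously known regime (1). The two parts together solve the game for all common values whenever $r$ is an integer.

In part (i), the marginals can be computed with one sort, prefix sums and one square root. Both couplings are instances of Lemma 5. Hence the real-RAM sampler of Bichler and Ghosh [2026] draws an exact equilibrium allocation in $O(n)$ operations.

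### 5.3 Exact Equilibria with Player-specific Values

We measure the players' disagreement by
$$\rho=\max_{i,j}\frac{w_i^B/w_i^A}{w_j^B/w_j^A}\ge1.$$
Comparing the double sums term by term gives
$$\Gamma(\boldsymbol w^A)\ge\Gamma(\boldsymbol w^B)/\rho.\tag{7}$$

**Theorem 8.** *Let $\Gamma(\boldsymbol w^B)>\rho^2$ and $1\le r\le n-1$.*

*(i) System (6) has a solution, and every solution gives the marginals of an equilibrium.*

*(ii) If moreover $r\ge\rho$, then Player A's payoff in these equilibria is $\lambda(\boldsymbol w^A,r)$.*

The hypothesis holds whenever $n-1>\rho^2\max_iw_i^B/\min_iw_i^B$, and it does not involve the budgets. The main step of the proof shows that Player B cannot have both an atom at $0$ and an atom at $1$, because Player A would then overspend.

### 5.4 The Range $n-1<r<n$

In this range the budgets act like a finite number of indivisible units. Let
$$K=\Big\lceil\frac1{r-n+1}\Big\rceil-1\ge1.$$
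In the finite game $\mathcal G_K$, Players A and B choose vectors $\boldsymbol k$ and $\boldsymbol e$ of $n$ non-negative integers, each with sum $K$. Player A wins battlefield $i$ if $k_i+e_i>K$, and Player B wins it otherwise.

**Theorem 9.** *Let $n-1<r<n$.*

*(i) For any values, every mixed equilibrium of $\mathcal G_K$ gives an equilibrium of the Blotto game with the same payoffs, through $a_i=k_i/K$ and $b_i=1-e_i/(K+1)$.*

*(ii) For $P\in\{A,B\}$, let $H^P=\sum_i1/w_i^P$ and $\pi_i^P=2/(w_i^PH^P)$. Suppose that all $\pi_i^P\le1$, which holds if both value vectors are gap-free. Then $\mathcal G_K$ has the following equilibrium.*

- *Each player draws a pair of battlefields that contains $i$ with probability $\pi_i^Q$, where $Q$ is her opponent.*
- *She splits her $K$ units over this pair as $(t,K-t)$, with $t$ uniform on $\{0,\dots,K\}$.*

*Player A's payoff is $2K/((K+1)H^A)$.*

### 5.5 All Budget Ratios and Other Tie-breaking Rules

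**Corollary 10.** *(i) If the values are common and gap-free, then the game has an exact equilibrium for every $r\ge1$, and*
$$V=\begin{cases}\lambda(\boldsymbol w,r)&\text{if }1\le r\le n-1,\\[2pt] \dfrac{2K}{(K+1)H_n}&\text{if }n-1<r<n,\\[6pt] 0&\text{if }r\ge n.\end{cases}$$
*If the values are common and not gap-free, then $V<\lambda(\boldsymbol w,r)$ at some integer $r\in[1,n-1]$.*

*(ii) If $\Gamma(\boldsymbol w^B)>\rho^2$, then Theorems 8 and 9 give an exact equilibrium for every $1\le r<n$.*

For $w_i=1/n$, part (i) gives $1/(2r)$ up to $r=n/2$, then $2(n-r)/n^2$ up to $r=n-1$, and then $2K/((K+1)n^2)$. These are the three payoffs found by Roberson [2006].

**Proposition 11.** *Let the values be common and gap-free, and let $1<r\le n-1$. Suppose that Player A receives a fraction $\alpha\in(0,1]$ of each tied battlefield. Then the game still has value $\lambda=\lambda(\boldsymbol w,r)$, and her strategy from Theorem 7 is still optimal. If $\alpha w_1>\lambda$, then Player B has no optimal strategy.*

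Thus the formula does not depend on the tie-breaking rule in this range, whereas the existence of an exact equilibrium does.

## 6 Numerical Illustrations of the Effect of Budget Asymmetry

Take $\boldsymbol w=(3,2,1,1)$, for which $\Gamma(\boldsymbol w)=4/3$. Corollary 10 gives the following table. Condition (1) covers only its first row.

| Budget ratio | Value $V$ |
|---|---|
| $1\le r\le 7/6$ | $7/(2r)$ |
| $7/6\le r\le5/3$ | $3\big(\sqrt{(r-1)^2+4/3}-(r-1)\big)$ |
| $5/3\le r\le31/12$ | $\frac65\big(\sqrt{(r-2)^2+5/3}-(r-2)\big)$ |
| $31/12\le r\le3$ | $\frac{12}{17}(4-r)$ |
| $3<r<4$ | $\frac{12}{17}\cdot\frac K{K+1}$ |

At $r=3$, the value is $12/17\approx0.71$, while the General Lotto relaxation gives $7/6\approx1.17$.

Next, take the 51 weights of the U.S. Electoral College, which range from 3 to 54 and sum to 538, with payoffs counted in electoral votes. Condition (1) requires $r\le538/108<5$. The weights are gap-free because $54/3\le50$, so Corollary 10 covers every ratio.

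Finally, $\boldsymbol w=(8,2,1,1)$ violates (3) only at $m=1$, where $H_1T_1=1/2$. Condition (1) holds for no $r\ge1$. Theorems 7 and 9 solve this game except when $1<r<1+1/\sqrt2$.

## 7 Concluding Discussion

We showed that a single consequence of the hard budget constraint, the cap on the weaker player's bids, determines the value of the Colonel Blotto game well beyond the General Lotto regime. With gap-free common values, the game is now solved for all budgets.

Three questions remain. The first concerns the non-integer ratios $r<n-1$ inside a window. There, a few battlefields outweigh the rest, and Theorem 7(ii) shows that (2) can fail. The second is whether the condition $\Gamma(\boldsymbol w^B)>\rho^2$ can be weakened, which may require coupling marginals with atoms at both ends. The third is the uniqueness of the equilibrium marginals, which we have not addressed.

## Appendix A Supplementary Materials for Results in Sections 2 and 3

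### A.1 Proof of Lemma 1

Let $I=\{i:tw_i\ge1\}$, which is non-empty. If $I=[n]$, then some $tw_j$ equals $1$, and we remove $j$ from $I$. Now $I$ is non-empty and proper, with $tw_i\ge1$ on $I$ and $tw_j\le1$ outside $I$. By the AM–GM inequality,
$$\sum_i\psi(tw_i)=\frac12\Big(\sum_{i\in I}\frac1{tw_i}+\sum_{j\notin I}tw_j\Big)\ge\Big(\sum_{i\in I}\sum_{j\notin I}\frac{w_j}{w_i}\Big)^{1/2}\ge\sqrt{\Gamma(\boldsymbol w)}.\qquad∎$$

### A.2 Proof of Proposition 2

*Result (i).* An atom of $F^B$ requires $c<u$, so $c=\min\{v,1\}$. An atom at $0$ requires $\theta<1$, hence $v\le1$ and $c=v$. An atom at $1$ requires $\theta>0$, hence $v\ge1$ and $c=1$.

*Result (ii).* Against $F^B$, a bid $a\in(0,1]$ wins with probability $z+\min\{a,c\}/u$, because it does not beat the atom at $1$. It therefore earns
$$uz+\min\{a,c\}-a\le uz,$$
with equality when $a\le c$. The bid $0$ earns $0\le uz$. If $F^A$ has an atom at $0$, then $c<v$, so $z=0$ by (i) and this bid also earns $uz$. Thus $F^A$ is a best reply.

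Against $F^A$, a bid $b\ge0$ wins with probability $1-c/v+\min\{b,c\}/v$. It earns
$$v-c+\min\{b,c\}-b\le v-c,$$
with equality on $[0,c]$. This interval contains the support of $F^B$, so $F^B$ is a best reply. ∎

## Appendix B Supplementary Materials for Results in Section 4

### B.1 Proof of Theorem 3(i)

*Step 0: the map $G$.* Choose $\varepsilon>0$ with $\varepsilon\sum_i(w_i^A+w_i^B)<1$. Choose $L$ so large that $Lw_i^A>1$ and $Lw_i^B>1$ for all $i$, and
$$\sum_i\frac1{2Lw_i^A}<\min\{1,n-r\},\qquad \sum_i\frac1{2Lw_i^B}<1.\tag{8}$$

Define a continuous path $t\mapsto(\kappa^B(t),\boldsymbol\theta(t))$ on $[0,1]$ as follows. Start at $\kappa^B=\varepsilon$ and $\boldsymbol\theta=\boldsymbol0$, and increase $\kappa^B$ up to $L$. Whenever $\kappa^Bw_i^B=1$ for some indices $i$, pause and raise the corresponding $\theta_i$ from $0$ to $1$. Every $\theta_i$ is admissible along this path, and $\boldsymbol\theta(1)=\boldsymbol1$.

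By (5), the map $G(\kappa^A,t)=(g^A,g^B)$ is continuous on $D=[\varepsilon,L]\times[0,1]$. Its zeros are solutions of (6).

*Step 1: $g^A<0$ on three sides.* On the sides $t=0$ and $\kappa^A=\varepsilon$, we have $\sum_ic_i<1$. Since $\mu_i^A\le c_i/2$, this gives $g^A<0$. On the side $t=1$, we have $\mu_i^A\le1/(2Lw_i^B)$, so $g^A<0$ by (8).

*Step 2: the signs of $g^B$ on the side $\kappa^A=L$.* On this side all $u_i>1$.

- If all $v_i<1$, then $\boldsymbol\theta=\boldsymbol0$, and $g^B\le\sum_i1/(2u_i)-r<0$ by (8). This applies at the corner $(L,0)$.
- If all $v_i>1$, then $c_i=\theta_i=1$ for all $i$, and $g^B=n-\sum_i1/(2u_i)-r>0$ by (8). This applies at the corner $(L,1)$.

*Step 3: on the side $\kappa^A=L$, $g^B=0$ implies $g^A>0$.* By Step 2, $g^B=0$ forces $\min_iv_i\le1\le\max_iv_i$. Here $c_i=\min\{v_i,1\}$, so $\mu_i^A=\psi(v_i)$. Lemma 1 gives $g^A\ge\sqrt{\Gamma(\boldsymbol w^B)}-1>0$.

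*Step 4: conclusion.* By Steps 1 and 3, $G$ has no zero on $\partial D$. Traverse $\partial D$ counterclockwise from $(L,0)$.

Along the side $\kappa^A=L$, the map $G$ avoids the half-line $\{g^B=0,\ g^A\le0\}$. It therefore has a continuous argument in $(-\pi,\pi)$. By Steps 1 and 2, this argument starts at some $\omega\in(-\pi,-\pi/2)$ and ends in $(\pi/2,\pi)$.

Along the other three sides, $G$ stays in the half-plane $\{g^A<0\}$. The argument thus remains in $(\pi/2,3\pi/2)$ and ends at $\omega+2\pi$. The winding number is $1$, and Lemma 4 gives a zero of $G$. ∎

### B.2 Proof of Theorem 3(ii)

The means meet the budgets by (6). Let $\boldsymbol a$ be a pure strategy of Player A. Each $a_i\le1$, so $a_i$ is a valid bid in the $i$-th auction. With $b_i\sim F_i^B$, Proposition 2 gives
$$\kappa^A\Pi^A=\sum_i\big(u_i\,\mathbb P(b_i<a_i)-a_i\big)+\sum_ia_i\le\sum_iu_iz_i+1.$$
When $a_i\sim F_i^A$, equality holds in expectation, by Proposition 2 and $g^A=0$.

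In the same way, every pure strategy of Player B satisfies $\kappa^B\Pi^B\le\sum_i(v_i-c_i)+r$, and her distributions $F_i^B$ attain this bound. ∎

## Appendix C Supplementary Materials for Results in Section 5

### C.1 Proof of Proposition 6

By Theorem 3(ii), it suffices to couple each player's marginals so that they sum to her budget. All lengths $c_i$ are at most $1$.

Player A's marginals have the form required by Lemma 5, with $M=1$. In case (a), so do Player B's, with $M=r\ge1$.

In case (b), Proposition 2(i) shows that any atom of $F_i^B$ is at $c_i$. Hence $b_i\sim F_i^B$ if and only if
$$c_i-b_i\sim\Big(1-\frac{c_i}{u_i}\Big)\delta_0+\frac{c_i}{u_i}U[0,c_i].$$
The means of these variables sum to $\sum_ic_i^2/(2u_i)\ge1$, so Lemma 5 couples them with a constant sum. Then $\sum_ib_i$ is constant as well, and it equals its mean $r$. ∎

### C.2 Proof of Theorem 7

*Result (i).* Let $S=\sum_i\psi(w_i/\lambda)$. The definitions of $\lambda$ and $m$ give
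$$r-m=\tfrac12\big(T_m/\lambda-\lambda H_m\big),\qquad S=\tfrac12\big(T_m/\lambda+\lambda H_m\big).$$
Hence $S^2-(r-m)^2=H_mT_m$, so $S=\Psi$. Also $\Psi-(r-m)=\lambda H_m$, and $\lambda=T_0/(2r)$ when $m=0$. These are the stated expressions for $\lambda$.

We have $\Psi\ge1$. For $m=0$, this is because $\Psi=r$. For $m\ge1$, it is because $r\notin J_m$.

Take $\kappa^A=1/\lambda$ and $\kappa^B=\Psi/\lambda$. Let $\theta_i=1$ if $v_i\ge1$, and $\theta_i=0$ otherwise. Since $v_i=\Psi u_i\ge u_i$, we have $c_i=\min\{u_i,1\}$. If $c_i<u_i$, then $v_i>1$ and $\theta_i=1$. So no $F_i^B$ has an atom at $0$, and (4) gives the distributions in the table.

By (5),
$$\frac{c_i^2}{2u_i}=\psi(u_i),\qquad\mu_i^A=\frac{\psi(u_i)}\Psi,\qquad\mu_i^B=\varphi(u_i).$$
Summing over $i$ shows that (6) holds and that $\sum_ic_i^2/(2u_i)=\Psi\ge1$. Proposition 6(b) gives the equilibrium. Since all $z_i=0$, Theorem 3(ii) gives $V=1/\kappa^A=\lambda$.

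*Result (ii).* The only window that can contain the integer $r$ is $J_r$. Write $H=H_r$, $T=T_r$ and $s=\sqrt{HT}\in(0,1)$, and let $\lambda^*=\sqrt{T/H}$. Then
$$w_{r+1}\le T<\frac Ts=\lambda^*=\frac sH<\frac1H\le w_r.$$
Therefore $\sum_i\varphi(w_i/\lambda^*)=r+\frac12(T/\lambda^*-\lambda^*H)=r$. This shows $\lambda=\lambda^*>T$.

By allocating $1$ to each of the first $r$ battlefields, Player B holds Player A to at most $T$.

For the converse, let $F_i^A$ be given by (4) with $u_i=v_i=w_i/\lambda$. The means of these distributions sum to $\sum_i\psi(w_i/\lambda)=s$. Add two auxiliary variables, each with law $s\delta_0+(1-s)U[0,1]$, so that the total mean is $1$. Apply Lemma 5 and discard the auxiliary variables. This gives a mixed strategy of Player A with marginals $F_i^A$. Against any $\boldsymbol b$, it earns
$$\sum_iw_i\,\mathbb P(a_i>b_i)=\lambda\sum_i(c_i-b_i)_+\ge\lambda\Big(\sum_ic_i-r\Big)=T,$$
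where the last equality uses $\sum_ic_i=r+T/\lambda$. ∎

### C.3 Proof of Theorem 8

Since $\Gamma(\boldsymbol w^B)>\rho^2\ge1$, a solution exists by Theorem 3(i). By (7), we also have $\Gamma(\boldsymbol w^A)>1$. Fix any solution.

If some $F_l^B$ has an atom at $0$, then $c_l=v_l<u_l$ by Proposition 2(i). By the definition of $\rho$, this implies
$$v_j/u_j<\rho\qquad\text{for all }j.\tag{9}$$

*Step 1: atoms at $0$ and at $1$ do not coexist.* Suppose that $F_l^B$ has an atom at $0$ and that some $F_i^B$ has an atom at $1$, possibly with $i=l$. The set $I=\{j:c_j=1\}$ contains $i$. If $I=[n]$, remove $l$ from it. Then $I$ is non-empty and proper.

For $j\in I$, we have $\mu_j^A=1/(2v_j)$. For $j\notin I$, we have $c_j=\min\{u_j,v_j\}\ge v_j/\rho$ by (9), so $\mu_j^A\ge v_j/(2\rho^2)$. The AM–GM inequality gives
$$1=\sum_j\mu_j^A\ge\frac1\rho\Big(\sum_{j\in I}\frac1{v_j}\sum_{j\notin I}v_j\Big)^{1/2}\ge\frac{\sqrt{\Gamma(\boldsymbol w^B)}}\rho>1,$$
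which is a contradiction.

*Step 2: solutions with no atom at $0$.* Suppose that no $F_j^B$ has an atom at $0$. For each $j$, either $c_j=u_j$, or $F_j^B$ has an atom at $1$ and $c_j=1<u_j$. Hence $c_j=\min\{u_j,1\}$, and
$$\frac{c_j^2}{2u_j}=\psi(u_j),\qquad\mu_j^B=\varphi(u_j),\qquad\sum_j\varphi(u_j)=r.\tag{10}$$

*Step 3: Result (i).* If no $F_j^B$ has an atom at $1$, Proposition 6(a) applies. Otherwise some $u_i>1$, and (10) holds by Step 1. There are two cases.

- If some $u_j\le1$, then Lemma 1 gives $\sum_j\psi(u_j)\ge\sqrt{\Gamma(\boldsymbol w^A)}>1$.
- If all $u_j>1$, then $\psi(u_j)=1-\varphi(u_j)$ for all $j$, so $\sum_j\psi(u_j)=n-r\ge1$.

In both cases, Proposition 6(b) applies.

*Step 4: Result (ii).* If some $F_l^B$ has an atom at $0$, then there is no atom at $1$, by Step 1. In that case (5) and (9) give
$$r=\sum_j\frac{c_j^2}{2u_j}=\sum_j\frac{v_j}{u_j}\,\mu_j^A<\rho.$$
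So for $r\ge\rho$, all $z_j=0$ and (10) holds. Thus $1/\kappa^A=\lambda(\boldsymbol w^A,r)$, and this is Player A's payoff by Theorem 3(ii). ∎

### C.4 Proof of Theorem 9

*Result (i).* Let $s=r-n+1$, so that $\frac1{K+1}\le s<\frac1K$. The allocations in the statement are feasible, since $\sum_ia_i=1$ and $\sum_ib_i=n-1+\frac1{K+1}\le r$.

For these allocations, $a_i>b_i$ is equivalent to $k_i+e_i+k_i/K>K+1$. If $k_i+e_i\le K$, this inequality fails because $k_i/K\le1$. If $k_i+e_i>K$, it holds because then $k_i\ge1$. So the payoffs agree with those of $\mathcal G_K$. It remains to show that no deviation does better than a strategy of $\mathcal G_K$.

Let $\boldsymbol a$ be any pure strategy of Player A, and set $k_i=(\lceil(K+1)a_i\rceil-1)_+$. Whenever $a_i>0$, we have $k_i<(K+1)a_i$, so $\sum_ik_i\le K$. For any integer $0\le e_i\le K$,
$$a_i>1-\frac{e_i}{K+1}\iff k_i+e_i>K.$$
Increasing coordinates of $\boldsymbol k$ until they sum to $K$ gives a strategy of $\mathcal G_K$ that does at least as well as $\boldsymbol a$.

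Let $\boldsymbol b$ be any pure strategy of Player B, and set $e_i=K-\lfloor K\min\{b_i,1\}\rfloor$. Then $\sum_ie_i\ge K(n-r)=K(1-s)>K-1$, so $\sum_ie_i\ge K$. For any integer $0\le k_i\le K$,
$$\frac{k_i}K>b_i\iff k_i+e_i>K.$$
Decreasing coordinates of $\boldsymbol e$ until they sum to $K$ gives a strategy of $\mathcal G_K$ that does at least as well as $\boldsymbol b$.

*Result (ii).* The inequality $\pi_i^P\le1$ is equivalent to $\sum_{j\ne i}w_i^P/w_j^P\ge1$. This follows from $\Gamma(\boldsymbol w^P)\ge1$ by taking $I=[n]\setminus\{i\}$.

The vector $\boldsymbol\pi^P$ lies in the polytope $\{\boldsymbol x\in[0,1]^n:\sum_ix_i=2\}$, whose vertices are the indicator vectors of pairs. So the required random pairs exist.

Under Player B's strategy, $\mathbb P(k_i+e_i>K)=\pi_i^Ak_i/(K+1)$ for each $0\le k_i\le K$. Every $\boldsymbol k$ therefore earns
$$\sum_iw_i^A\pi_i^A\frac{k_i}{K+1}=\frac{2K}{(K+1)H^A}.$$
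By symmetry, against Player A's strategy every $\boldsymbol e$ loses the same expected value $2K/((K+1)H^B)$. Each player is indifferent among all her strategies, so the profile is an equilibrium. ∎

### C.5 Proof of Corollary 10

For gap-free common values, the windows $J_m$ with $m<n$ are empty, and $J_n$ does not meet $[1,n-1]$. Theorems 7(i) and 9 then cover all $1\le r<n$, and the case $r\ge n$ is trivial. If $H_mT_m<1$ for some $1\le m<n$, then Theorem 7(ii) applies at $r=m$.

For part (ii), both value vectors are gap-free by (7). So Theorem 9(ii) covers the range that Theorem 8 leaves out. ∎

### C.6 Proof of Proposition 11

We use the notation of C.2(i). Since $\varphi+\psi=\min\{\cdot,1\}$, we have $\sum_ic_i=r+\Psi$. Under any tie-breaking rule, Player A's strategy earns against $\boldsymbol b$ at least
$$\sum_iw_i\,\mathbb P(a_i>b_i)=\frac\lambda\Psi\sum_i(c_i-b_i)_+\ge\lambda+\frac\lambda\Psi\sum_i(b_i-c_i)_+.\tag{11}$$
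In particular, she guarantees $\lambda$.

For $1\le r'<r$, Player B can play her strategy from Theorem 7 for budget $r'$ and add $(r-r')/n$ to each battlefield. Player A then wins or ties only where she would have won before the addition, so she earns at most $\lambda(\boldsymbol w,r')$. Letting $r'\uparrow r$ shows that the value is $\lambda$.

Finally, let $\alpha w_1>\lambda$, so that $c_1=1$. By (11), an optimal strategy of Player B must have $b_1\le1$ almost surely. But then Player A earns at least $\alpha w_1>\lambda$ by placing her whole budget on battlefield $1$, which is a contradiction. ∎
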